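\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,a4wide,amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\C}{\mathbb{C}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\Lr}{\mathscr{L}}
\newcommand{\Cr}{\mathcal{C}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\card}{card}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}

\title{On generic attracting sets of small topological degree in $\proj^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\renewcommand{\abstractname}{Résumé}
\begin{abstract}
Nous donnons une preuve courte d'un théorème de S.~Daurat : pour $(P,Q,R)$ générique et $\varepsilon\neq0$ petit, l'application $[P:Q:t^d+\varepsilon R]$ de $\proj^2$ a un ensemble attractif de petit degré topologique, qui porte un courant positif fermé de quasi-potentiel borné. La condition de généricité se lit sur un seul discriminant, et on la réalise par un simple reparamétrage.
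\end{abstract}

\renewcommand{\abstractname}{Abstract}
\begin{abstract}
We give a short proof of a theorem of S.~Daurat: for generic $(P,Q,R)$ and small $\varepsilon\neq0$, the map $[P:Q:t^d+\varepsilon R]$ of $\proj^2$ has an attracting set of small topological degree, which carries a positive closed current with bounded quasi-potential. The genericity condition is read from a single discriminant, and a mere reparametrization shows that it can be met.
\end{abstract}

\section*{Introduction}

This note concerns attracting sets of holomorphic endomorphisms of the complex projective plane. Fix $d\geq2$, and let $\F_d$ be the variety of triples $(P,Q,R)$ of binary forms of degree $d$ in which $P$ and $Q$ have no common zero on $\proj^1$. A triple and a number $\varepsilon\in\C$ determine the endomorphism
\begin{equation}\label{eq f}
f:[z:w:t]\mapsto[P(z,w):Q(z,w):t^d+\varepsilon R(z,w)].
\end{equation}
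When $\varepsilon=0$, the line $\{t=0\}$ is attracting. For small $\varepsilon\neq0$ it can open up into a non-algebraic set, as was found by M.~Jonsson and B.~Weickert \cite{JW}; see also \cite{FS,R}. T.C.~Dinh \cite{Di} attached a canonical positive closed current to such a set and asked whether its quasi-potential must be unbounded. S.~Daurat \cite{Da} introduced the notion of small topological degree and used it to show that, in the family \eqref{eq f}, the quasi-potential is in fact generically bounded.

\begin{theorem}[Daurat]\label{th main}
There is a non-empty Zariski open set $\Omega\subset\F_d$ with the following property. If $(P,Q,R)\in\Omega$ and $0<|\varepsilon|<\varepsilon(P,Q,R)$, then the map \eqref{eq f} is of small topological degree on an attracting set $\A$ of dimension $1$. This set supports a positive closed $(1,1)$-current $\tau$ of mass $1$ with bounded quasi-potential, and so is not pluripolar. One can take for $\tau$ the attracting current of Dinh.
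\end{theorem}

The proof in \cite{Da} follows two exceptional sets of lines, $X$ and $Y$, which act at different times. It requires them to be disjoint, counts preimages through a tree of cases, and checks the resulting conditions on an explicit family in each degree. The quasi-potential is then estimated by splitting it locally and controlling the pluriharmonic errors. Daurat and J.~Taflin \cite{DT} extended the theorem to $\proj^k$ with the same two sets and a new construction of examples. Starting from the boundedness of the quasi-potential, they also proved its continuity.

Our purpose is to give a simpler proof of Theorem \ref{th main}. It rests on three observations.
\begin{itemize}
\item On the quotient of the trapping region by $t\mapsto e^{2i\pi/d}t$, the map is injective except over a neighbourhood of the zero set $Z\subset\proj^1$ of one discriminant. It is then enough that the first three images of $Z$ under $[P:Q]$ avoid $Z$.
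\item Composing $(P,Q,R)$ with a linear change of the variables $(z,w)$ leaves $Z$ unchanged, but can send all its forward images into a disc disjoint from $Z$. No example has to be computed.
\item If quasi-potentials are normalized by their maximum, renormalizing after a push-forward can only increase them. The required lower bound is then a pointwise inequality.
\end{itemize}

Several ideas come from earlier work. The use of the invariant pencil of lines, the separation of the values of $R$ on a fibre and the contraction of sup norms are Daurat's; in her notation, $Z$ is $X\cup Y_{-1}$. Bounding potentials off the trapping region by compactness is done in \cite{Da} and \cite{DT}. Composing with a contracting automorphism is a familiar device for birational maps, compare \cite{dTV}. No result of \cite{Da} or \cite{DT} is used below, and Dinh's theorem serves only for the last sentence of Theorem \ref{th main}.

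Section \ref{sec prelim} collects definitions and standard facts. Section \ref{sec pot} bounds the quasi-potential, Section \ref{sec generic} proves Theorem \ref{th main}, and Section \ref{sec further} records two by-products.

\section{Preliminaries}\label{sec prelim}

In this section and the next, $f$ is any endomorphism of $\proj^2$ of algebraic degree $d\geq2$.

\subsection{Attracting sets}

A non-empty open set $U$ with $f(U)\Subset U$ is a \emph{trapping region}. Its \emph{attracting set} is $\A=\bigcap_n f^n(U)=\bigcap_n\overline{f^n(U)}$. The next definition is taken from \cite{Da}.

\begin{defi}
The set $\A$ has \textbf{dimension} $1$ if it is not $\proj^2$ and supports a non-zero positive closed $(1,1)$-current. In that case, $f$ is of \textbf{small topological degree} on $\A$ if
$\limsup_n\card(f^{-n}(p)\cap U)^{1/n}<d$ for every point $p$.
\end{defi}

Put
$$N_n=\max_{p\in\proj^2}\card\big(f^{-n}(p)\cap U\big).$$
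Counting with multiplicity gives the same number: as $U$ is open, a multiple preimage in $U$ splits into simple ones in $U$ when $p$ moves to a nearby regular value. Since $f(U)\subset U$, we have $N_{m+n}\leq N_mN_n$. Thus $f$ is of small topological degree as soon as $N_n<d^n$ for one $n$.

\begin{theorem}[Dinh \cite{Di}]\label{th dinh}
Suppose that $U$ omits $[0:0:1]$ and meets every line through this point in a set which is star-shaped about the point where $t=0$. Then there is a current $\tau$, the \emph{attracting current}, such that $d^{-n}(f^n)_*S\to\tau$ for every continuous positive closed $(1,1)$-form $S$ of mass $1$ with support in $U$.
\end{theorem}

\subsection{Pluripotential theory}

Let $\Cr$ be the set of positive closed $(1,1)$-currents of mass $1$ on $\proj^2$, and let $\omega\in\Cr$ be the Fubini--Study form. Each $S\in\Cr$ is uniquely written as
$$S=\omega+dd^cu_S,\qquad u_S\ \text{quasi-psh},\qquad\max u_S=0 .$$
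We use the following classical facts, see \cite{De,DS,GZ}.
\begin{enumerate}
\item[(a)] The set $\{u_S:S\in\Cr\}$ is compact in $L^1(\proj^2)$.
\item[(b)] The operator $\Lr=d^{-1}f_*$ preserves $\Cr$ and commutes with $dd^c$. If $u$ is a continuous function, so is $f_*u(p)=\sum_{f(q)=p}u(q)$, the $d^2$ preimages being counted with multiplicity. In particular $u_{\Lr\omega}$ is continuous, since $\omega$ has a smooth potential near each fibre of $f$.
\item[(c)] If $u_S$ is bounded, the probability measure $S\wedge\omega$ does not charge pluripolar sets.
\end{enumerate}

\section{Small topological degree and bounded quasi-potentials}\label{sec pot}

Here is a direct proof of the case of Daurat's criterion that we need.

\begin{prop}\label{prop pot}
Let $U$ be a trapping region with $N_1<d$. Let $S\in\Cr$ have support in $U$ and continuous quasi-potential. Then a subsequence of $(\Lr^nS)$ converges to a current $\tau\in\Cr$ which is supported in $\A$ and has bounded quasi-potential.
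\end{prop}

\begin{proof}
Write $u_n=u_{\Lr^nS}$ and $\psi=u_{\Lr\omega}$. All the currents $\Lr^nS$ are supported in the compact subset $K=\supp S\cup\overline{f(U)}$ of $U$. Outside $K$, the sum of $u_n$ and a local potential of $\omega$ is therefore pluriharmonic. The $u_n$ are bounded in $L^1$ by (a), so the mean value property gives a constant $C$ such that
$$u_n\geq-C\quad\text{on }\proj^2\setminus U,\ \text{for all }n.$$

Assume inductively that $u_n$ is continuous. By (b), the function $v=\psi+d^{-1}f_*u_n$ is continuous and satisfies $\omega+dd^cv=\Lr^{n+1}S$. It is also non-positive. Hence $u_{n+1}=v-\max v$ is continuous and $0\geq u_{n+1}\geq v$. At most $d-1$ of the $d^2$ preimages of a point lie in $U$, and $u_n\geq-C$ at the others. Consequently
$$\|u_{n+1}\|_\infty\leq\frac{d-1}{d}\,\|u_n\|_\infty+dC+\|\psi\|_\infty ,$$
and the $u_n$ are uniformly bounded. By (a), a subsequence converges in $L^1$ to some $u_\tau$, which is then bounded. Finally $\supp\Lr^nS\subset f^n(U)$, so $\supp\tau\subset\A$.
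\end{proof}

\section{A generic class of attracting sets in $\proj^2$}\label{sec generic}

From now on $f$ is the map \eqref{eq f}, with $0<|\varepsilon|\leq1$. We write $x=(z,w)$ and $F=(P,Q)$, so that
$$f([x:t])=[F(x):t^d+\varepsilon R(x)].$$
Let $g$ be the rational map of $\proj^1$ induced by $F$. We say that $[x:t]$ \emph{lies over} $[x]\in\proj^1$; its image then lies over $g([x])$. The group of $d$-th roots of unity is denoted by $\mu_d$. We prove Theorem \ref{th main} in four steps.

\medskip
\textbf{Step 1.} The trapping region.
\medskip

Set $U=\{[x:t]:|t|<|\varepsilon|^{2/3}\|x\|\}$. Every point of $\overline U$ can be written $[x:t]$ with $\|F(x)\|=1$. The set $\{\|F\|=1\}$ is compact and $d\geq2$, so in these coordinates
\begin{equation}\label{eq small}
|t^d|\leq C|\varepsilon|^{4/3},
\end{equation}
where $C$ depends only on $F$. It follows that $t^d+\varepsilon R(x)=O(|\varepsilon|)$ uniformly, and so $f(\overline U)\subset U$ for small $\varepsilon$. Let $\A$ be the attracting set of $U$.

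\medskip
\textbf{Step 2.} Counting preimages.
\medskip

For $y\in\C^2\setminus\{0\}$, list the preimages of $[y]$ under $g$, with multiplicity, as $[x_1],\dots,[x_d]$, and scale them so that $F(x_i)=y$. This fixes $x_i$ up to a factor in $\mu_d$, so the numbers $r_i(y)=R(x_i)$ are well defined up to order. As an unordered family, they are continuous in $(y,P,Q,R)$ and homogeneous of degree $1$ in $y$. Define
$$Z=\big\{[y]\in\proj^1:\text{two of the $d^2$ numbers }\zeta r_i(y),\ \zeta\in\mu_d,\ 1\leq i\leq d,\text{ coincide}\big\}.$$
This closed set does not depend on $\varepsilon$. Let $\Omega\subset\F_d$ be the set of triples for which
\begin{equation}\label{eq cond}
g^j(Z)\cap Z=\emptyset\qquad\text{for }j=1,2,3.
\end{equation}

\begin{prop}\label{prop count}
If $(P,Q,R)\in\Omega$ and $\varepsilon\neq0$ is small enough, then $N_4\leq d^3$.
\end{prop}

Fix an open set $W\supset Z$, independent of $\varepsilon$, with $g^j(W)\cap W=\emptyset$ for $j=1,2,3$. By the \emph{class} of a point $[x:t]\in U$ we mean the subset $\{[x:\zeta t]:\zeta\in\mu_d\}$ of $U$. Since $f$ is constant on each class, it induces a self-map $h$ of the set of classes.

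\begin{lemma}\label{lem h}
A class has at most $d^2$ preimages under $h$. For small $\varepsilon\neq0$, a class which does not lie over $W$ has at most one.
\end{lemma}

\begin{proof}
Consider the class of $[y:s]$, with $\|y\|=1$. Any of its preimages is the class of a point $[x_i:t]\in U$ such that
$$s=\zeta\big(t^d+\varepsilon r_i(y)\big)$$
for some $\zeta\in\mu_d$. The pair $(i,\zeta)$ determines $t^d$, hence the preimage, and there are $d^2$ pairs. Moreover \eqref{eq small} gives $|s/\varepsilon-\zeta r_i(y)|\leq C|\varepsilon|^{1/3}$. On the compact set $\{\|y\|=1,\ [y]\notin W\}$, the $d^2$ numbers $\zeta r_i(y)$ stay at mutual distance at least some $\gamma>0$. There, at most one pair can occur once $2C|\varepsilon|^{1/3}<\gamma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop count}]
Let $p\in U$, and take preimages of its class under $h$ four times in succession. By the lemma, there is at most one class at each stage until a class over $W$ is reached. That class has at most $d^2$ preimages. Its preimages of order $1$, $2$ and $3$ do not lie over $W$, by the choice of $W$, so their number does not increase afterwards. We thus end with at most $d^2$ classes. They cover $f^{-4}(p)\cap U$, and each has at most $d$ points.
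\end{proof}

\textbf{Step 3.} The set $\Omega$ is Zariski open.
\medskip

The set $Z$ is the zero set of the discriminant
$$\Delta(y)=\prod_{(i,\zeta)\neq(j,\xi)}\big(\zeta r_i(y)-\xi r_j(y)\big),$$
which is a symmetric polynomial in the $r_i(y)$. If $y=(y_1,y_2)$ with $y_2\neq0$, these numbers are the values of $y_2R/Q$ at the roots of $y_2P-y_1Q$. Hence $\Delta$ is a rational function of $(y,P,Q,R)$. It is continuous on the smooth variety $(\C^2\setminus\{0\})\times\F_d$, so it has no poles there. Being homogeneous in $y$, it is a binary form whose coefficients are regular functions on $\F_d$. Condition \eqref{eq cond} says that the resultants of $\Delta$ and $\Delta\circ F^j$, for $j=1,2,3$, do not vanish.

\medskip
\textbf{Step 4.} The set $\Omega$ is non-empty.
\medskip

Take any admissible pair $(P,Q)$ and a regular value $[y]$ of $g$. The points $[x_i]$ are distinct, so Lagrange interpolation provides $R$ with $R(x_i)=i$ for $1\leq i\leq d$. For this triple $[y]\notin Z$, so $\Delta\not\equiv0$ and $Z$ is finite. Choose a closed disc $D\subset\proj^1$ disjoint from $Z$.

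For $A\in\mathrm{GL}_2(\C)$, replace the triple by $(P\circ A,Q\circ A,R\circ A)$. Then $x_i$ becomes $A^{-1}x_i$, so the numbers $r_i(y)$ and the set $Z$ are unchanged, whereas $g$ becomes $g\circ A$. The compact set $Z\cup D$ is not the whole sphere, so we can choose $A$ which sends it into the open set $g^{-1}(\operatorname{int}D)$. Then $g\circ A$ maps $Z\cup D$ into $\operatorname{int}D$. All the forward images of $Z$ under $g\circ A$ lie in $D$, and the new triple satisfies \eqref{eq cond}.

\begin{proof}[End of the proof of Theorem \ref{th main}]
Let $(P,Q,R)\in\Omega$ and let $\varepsilon\neq0$ be small. Averaging the lines close to $\{t=0\}$ against a smooth probability measure on the dual plane gives a smooth form $S\in\Cr$ with support in $U$. As $N_4\leq d^3<d^4$, Proposition \ref{prop pot} applies to $f^4$, which has degree $d^4$ and the same attracting set. We obtain a cluster value $\tau\in\Cr$ of $(\Lr^{4n}S)$, supported in $\A$ and with bounded quasi-potential. So $\A$ has dimension $1$, and it is not pluripolar by (c). The inequality $N_4<d^4$ shows that $f$ is of small topological degree on $\A$. Lastly, $U$ meets each line through $[0:0:1]$ in a disc centred at $t=0$, so $\tau$ is the attracting current by Theorem \ref{th dinh}.
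\end{proof}

\section{Further results}\label{sec further}

\subsection{Arbitrarily small topological degree}
Fix $n\geq2$ and impose \eqref{eq cond} for $1\leq j<n$. Steps 3 and 4 show that this still defines a non-empty Zariski open set. On it, Step 2 gives $N_n\leq d^3$ for small $\varepsilon\neq0$, and hence $\lim_m N_m^{1/m}\leq d^{3/n}$. So the threshold $d$ in the definition of small topological degree can be lowered, in Theorem \ref{th main}, to any prescribed number greater than $1$.

\subsection{A bounded number of preimages}
For the triples built in Step 4, we can choose $W$ disjoint from $D$ and mapped into $D$. Then $W$ is disjoint from all its forward images. For every small $\varepsilon\neq0$, Step 2 therefore gives $N_n\leq d^3$ for all $n$ at once.

\end{document}
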